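\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{\Roman{enumi}}

\title{Is large deviations theory needed to find the power of the Wald test
in binary response trials?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Azriel, Mandel and Rinott on the exponential rate at
which the power of the Wald test for two proportions tends to one, and give a
short elementary proof. For a suitable point of the null hypothesis, the log
likelihood ratio is exactly an affine function of the difference of the sample
proportions. This gives the upper bound on the error probability at once, and a
single outcome of the trial gives the lower bound. No limit theorem is used. The
bounds hold for finite samples and are uniform in the allocation, so extreme
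allocations need no separate argument. One clause of the original statement,
on the two-sided test when a group has bounded size, is false in general. We give
a counterexample and a necessary and sufficient condition for that clause to hold.
\end{abstract}

\vspace{0.5cm} KEYWORDS: Wald test, optimal allocation, Bahadur efficiency,
likelihood ratio, binomial mode.

\section{Introduction}

We study how the power of a comparison of two treatments depends on the way
subjects are divided between them. \citet{AMR}, henceforth AMR, showed that at a
fixed alternative the type II error of the Wald test decays exponentially, and
that the best rate is in general not attained by the Neyman allocation. Their main
result, Theorem 2 of their paper, identifies the rate for every allocation. Our
aim is to derive it from elementary properties of the binomial distribution.
Theorem numbers and comments refer throughout to the arXiv version of AMR; we have
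not compared it with the journal version.

Of $n$ subjects, $a=a(n)\ge1$ receive treatment $A$ and $b=n-a\ge1$ receive
treatment $B$. The allocation is $\nu_n=a/n$. The numbers of successes
$Y_A\sim Bin(a,p_A)$ and $Y_B\sim Bin(b,p_B)$ are independent, with $0<p_A,p_B<1$.
Put $\hat p_A=Y_A/a$, $\hat p_B=Y_B/b$ and
\[
D=\hat p_B-\hat p_A,\qquad
V=\frac{\hat p_A(1-\hat p_A)}{a}+\frac{\hat p_B(1-\hat p_B)}{b}.
\]
The Wald statistic is $D/\sqrt V$. With critical value $K$, the type II errors of
the one-sided and two-sided tests are
\[
\beta^{(1)}_n=P\big(D\le K\sqrt V\big),\qquad
\beta^{(2)}_n=P\big(|D|\le K\sqrt V\big).
\]
Multiplying out the denominator, as AMR do in their proof, also defines the tests
when $V=0$. AMR square the two-sided statistic, so their constant for that test is
our $K^2$.

The proof in AMR obtains the upper bound from a Chernoff inequality with a
perturbed threshold. For the lower bound it defines a tilting parameter
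implicitly, proves that this parameter converges, and establishes a central limit
theorem under the tilted law. Allocations tending to 0 or 1 take a further
argument and another large deviations lemma.

Other routes to the same exponent are known. For $K=0$ and interior allocations it
goes back to \citet{GJ}, who use the G\"artner--Ellis theorem; its closed form is
recorded, with credit to them, by \citet{WAP}. \citet{KCG} prove a finite-sample
upper bound for $K=0$, and an asymptotic lower bound for consistent selection rules
by a change of measure. The exponent also governs general two-sample testing
(\citet{Zhu}; \citet{GCG}), where other statistics are analyzed through Sanov's
theorem. To treat the Wald test in that way, one would bound binomial probabilities
by relative entropies, minimize their weighted sum over an acceptance region that
varies with $n$, and pass to the limit in the minimum.

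The proof below replaces these steps by one identity and one outcome of the trial.
Its ingredients are classical. The identity is the exponential tilting of
\citet{Cramer}, which AMR also use, written out explicitly; the tilted success
probability is the one that appears in \citet{WAP}. Bounding the probability of a
mode by the reciprocal of the number of possible values is a standard device in the
method of types (\citet{CT}, Chapter 11). What we add is their combination: for the
explicit tilt, an outcome next to the mode is accepted by the test, and its
likelihood ratio is within a constant factor of the desired exponential.

Section \ref{sec:main} states the theorem and the finite-sample bounds behind it.
Section \ref{sec:opt} deduces the convergence of the optimal allocation. Section
\ref{sec:small} deals with the clause of AMR's theorem that needs correction, and
Section \ref{sec:conc} concludes. The proofs are collected in the Appendix.

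\section{The Likelihood Ratio Approach}\label{sec:main}

For $0<\nu<1$ let
\[
H(t,\nu)=\nu\log(1-p_A+p_Ae^{t/\nu})+(1-\nu)\log(1-p_B+p_Be^{-t/(1-\nu)})
\]
and $g(\nu)=\inf_{t\in\mathbb R}H(t,\nu)$, and set $g(0)=g(1)=0$. AMR take the
infimum over $t>0$. This is the same when $p_A<p_B$, the labeling adopted in their
proof. Define also
\[
\gamma=\min(p_A,p_B)\{1-\max(p_A,p_B)\},\qquad m_0=(1+2/K^2)/\gamma\quad(K>0).
\]

\begin{theorem}\label{thm:main}
Suppose that $\nu_n\to\nu$.
\begin{enumerate}
\item If $0<\nu<1$, $p_A<p_B$ and $K\ge0$, then
\begin{equation}\label{eq:one}
\lim_n \frac1n\log\beta_n^{(1)}=g(\nu).
\end{equation}
\item If $0<\nu<1$, $p_A\ne p_B$ and $K>0$, then
\begin{equation}\label{eq:two}
\lim_n \frac1n\log\beta_n^{(2)}=g(\nu).
\end{equation}
\item The limit \eqref{eq:one} also holds for $\nu=0$ and $\nu=1$. So does
\eqref{eq:two}, provided that $\min(a,b)\ge m_0$ for all large $n$, and in
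particular if both group sizes tend to infinity, however slowly.
\end{enumerate}
\end{theorem}

This is Theorem 2 of AMR, except that they state part III without the proviso. We
show in Section \ref{sec:small} that some proviso is necessary, and we settle there
all the sequences that it excludes.

The three parts are consequences of a single lemma, in which
$\theta=\log[p_B(1-p_A)/\{p_A(1-p_B)\}]$ denotes the log odds ratio.

\begin{lemma}\label{lem:main}
Let $p_A<p_B$.
\begin{enumerate}
\item For $0\le\nu\le1$,
\begin{equation}\label{eq:g}
e^{g(\nu)}=p_A^{\nu}p_B^{1-\nu}+(1-p_A)^{\nu}(1-p_B)^{1-\nu}.
\end{equation}
For $0<\nu<1$ the infimum defining $g$ is attained at $t=\theta\nu(1-\nu)>0$.
\item For all $a,b\ge1$ and $K\ge0$,
\begin{equation}\label{eq:bounds}
\frac{\gamma e^{-\theta}}{ab}\;e^{ng(\nu_n)}\;\le\;\beta^{(1)}_n\;\le\;
e^{\theta K\sqrt n/4}\;e^{ng(\nu_n)}.
\end{equation}
\item If $K>0$ and $\min(a,b)\ge m_0$, the same bounds hold for $\beta_n^{(2)}$.
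\end{enumerate}
\end{lemma}

The idea is to compare $P$ with the null distribution $Q$ under which both groups
have success probability $q$, where the log odds of $q$ is the average of the log
odds of the $n$ subjects. We shall see that
\begin{equation}\label{eq:LR}
\frac{dP}{dQ}=\exp\{ng(\nu_n)+\theta hD\},\qquad
\text{where}\quad \frac1h=\frac1a+\frac1b .
\end{equation}
For example, if $p_A=1/3$, $p_B=2/3$ and $a=b$, then $q=1/2$ and the ratio is
$(8/9)^a\,2^{Y_B-Y_A}$. The test accepts only when $hD\le K\sqrt n/4$, which gives
the upper bound. Rounding $aq$ up and $bq$ down produces an accepted outcome with
$-1<hD<0$, which gives the lower bound.

\begin{remark}
AMR tacitly exclude probabilities equal to 0 or 1, but parts I and II of Theorem
\ref{thm:main} are immediate for them. If $p_A=0<p_B<1$, both acceptance events lie
between $\{Y_B=0\}$ and $\{Y_B\le K^2\}$, so the limit is
$(1-\nu)\log(1-p_B)=g(\nu)$. The case $0<p_A<p_B=1$ is symmetric. If $p_A=0$ and
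$p_B=1$, both sides equal $-\infty$.
\end{remark}

\section{The Optimal Allocation}\label{sec:opt}

Label the treatments so that $p_A<p_B$. By \eqref{eq:g}, $e^{g}$ is a sum of two
nonconstant exponentials. It is therefore strictly convex, and it equals 1 at both
ends of $[0,1]$, so $g$ has a unique minimizer $\nu^*\in(0,1)$. The ratio of the
first term of \eqref{eq:g} to the second is $e^{-\nu\theta}p_B/(1-p_B)$. Setting
the derivative of \eqref{eq:g} to zero thus gives
\[
\nu^*=\frac1\theta\log\frac{p_B\log(p_B/p_A)}{(1-p_B)\log\{(1-p_A)/(1-p_B)\}},
\]
the formula that AMR credit to A.~Dembo. Since Lemma \ref{lem:main} is uniform in
the allocation, it also yields their Theorem 3, with a restriction in the two-sided
case that the next section explains.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item Let $K\ge0$. If $\nu_n^*$ minimizes $\beta^{(1)}_n$ over all allocations, then
$\nu_n^*\to\nu^*$.
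\item Let $K>0$. If $\nu_n^*$ minimizes $\beta^{(2)}_n$ over the allocations with
$\min(a,b)\ge m_0$, then $\nu_n^*\to\nu^*$.
\end{enumerate}
\end{theorem}

\section{A Group of Bounded Size}\label{sec:small}

Nothing in this section is needed for Theorems \ref{thm:main} and \ref{thm:opt}.
We first show that their restrictions cannot simply be dropped.

Take $a=1$, $p_A=0.4$, $p_B=0.5$ and any $K>0$. Then $\nu_n\to0$ and
$V=\hat p_B(1-\hat p_B)/b$. If $\hat p_A=0$, acceptance by the two-sided test implies
$\hat p_B^2\le K^2\hat p_B/b$, that is, $Y_B\le K^2$. If $\hat p_A=1$, it implies
$b-Y_B\le K^2$. Also, the test accepts when $\hat p_A=\hat p_B$. Hence
\[
2^{-b}\le\beta_n^{(2)}\le(b+1)^{K^2}2^{-b},
\]
and the limit in \eqref{eq:two} is $-\log2$, not $0$. This contradicts the two-sided
clause of Theorem 2.III of AMR.

In the same example, \eqref{eq:g} gives $e^{g(\nu)}\ge0.4+0.5>1/2$ for all $\nu$. By
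Lemma \ref{lem:main}, for large $n$ the choice $a=1$ has more power than every
allocation with $\min(a,b)\ge m_0$. The unrestricted optimum therefore does not tend
to $\nu^*$, contrary to Theorem 3.II of AMR. This power is spurious, since the same
computation applies under the null hypothesis $p_A=p_B=0.5$. Inflation of the type I
error of the Wald test under adaptive allocation is documented by \citet{PVR}.

The next theorem says exactly when the clause is true. We state it for $\nu_n\to0$;
for $\nu_n\to1$, exchange the two treatments.

\begin{theorem}\label{thm:small}
Let $p_A\ne p_B$, $K>0$ and $\nu_n\to0$. Then $n^{-1}\log\beta^{(2)}_n\to0$ if and
only if every value $a$ taken infinitely often by $a(n)$ satisfies
\begin{equation}\label{eq:C}
(x-p_B)^2\le K^2x(1-x)/a\quad\text{for some }x\in\{0,1/a,\ldots,1\}.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:C} always fails for $a=1$. If $K\ge\sqrt2$, for instance
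$K=1.96$, it holds for every $a\ge2$. Indeed, some $x\in\{1/a,\ldots,(a-1)/a\}$ lies
within $1/a$ of $p_B$, and $x(1-x)/a\ge1/(2a^2)$. For such $K$, each of the finitely
many group sizes $2\le a<m_0$ or $2\le b<m_0$ has exponent $0>g(\nu^*)$. Thus $m_0$
may be replaced by $2$ in Theorems \ref{thm:main} and \ref{thm:opt}.
\end{remark}

\section{Conclusions}\label{sec:conc}

The error exponent of the Wald test is the constant term of the log likelihood ratio
\eqref{eq:LR}, and one outcome of the trial already attains it. The argument treats
one-sided and two-sided tests, zero and positive critical values, and interior and
extreme allocations together. The correction in Section \ref{sec:small} concerns only
groups of bounded size, and it leaves the practical recommendations of AMR unchanged.

\appendix
\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lem:main} part I.}
At $\nu=0$ and $\nu=1$ both sides of \eqref{eq:g} equal 1. For $0<\nu<1$, H\"older's
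inequality gives
\begin{align*}
e^{H(t,\nu)}&=(p_Ae^{t/\nu}+1-p_A)^{\nu}\,(p_Be^{-t/(1-\nu)}+1-p_B)^{1-\nu}\\
&\ge p_A^{\nu}p_B^{1-\nu}+(1-p_A)^{\nu}(1-p_B)^{1-\nu}.
\end{align*}
Equality holds when $e^{t/\nu}p_A/(1-p_A)=e^{-t/(1-\nu)}p_B/(1-p_B)$, that is, when
$t=\theta\nu(1-\nu)$.

\medskip
\noindent{\bf Proof of part II.}
Write $\nu=a/n$, and let $q=p_A^{\nu}p_B^{1-\nu}e^{-g(\nu)}$. By \eqref{eq:g},
$1-q=(1-p_A)^{\nu}(1-p_B)^{1-\nu}e^{-g(\nu)}$, and therefore
\begin{gather*}
(1-p_A)^a(1-p_B)^b=e^{ng(\nu)}(1-q)^n,\\
\frac{p_A}{1-p_A}=\frac{q}{1-q}\,e^{-\theta b/n},\qquad
\frac{p_B}{1-p_B}=\frac{q}{1-q}\,e^{\theta a/n}.
\end{gather*}
In particular $p_A<q<p_B$, so $q(1-q)\ge\gamma$. Let $Q$ be the law under which both
groups have success probability $q$. Substituting the three equalities into the
binomial probabilities, we get
\[
\frac{P(Y_A=i,\,Y_B=j)}{Q(Y_A=i,\,Y_B=j)}=e^{ng(\nu)}\,e^{\theta(aj-bi)/n}.
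\]
This is \eqref{eq:LR}, because $h=ab/n$ and $D=j/b-i/a$.

For the upper bound, note that $V\le1/(4h)$ and $h\le n/4$. On the event
$D\le K\sqrt V$ we thus have $hD\le K\sqrt h/2\le K\sqrt n/4$. Now sum \eqref{eq:LR}
against $Q$ over this event, whose $Q$-probability is at most 1.

For the lower bound we use a fact about any $Y\sim Bin(m,q)$:
\begin{equation}\label{eq:mode}
\Pr(Y=\lfloor mq\rfloor+1)\ge q/m,\qquad \Pr(Y=\lfloor mq\rfloor)\ge(1-q)/m .
\end{equation}
To see this, consider the number of successes in the first $m-1$ trials. The ratio of
its probabilities at $k$ and $k-1$ is $(m-k)q/\{k(1-q)\}$, which is at least 1 exactly
when $k\le mq$. So $\lfloor mq\rfloor$ is a most likely one of its $m$ values, and has
probability at least $1/m$. Letting the last trial succeed or fail gives
\eqref{eq:mode}.

Consider the single outcome
\begin{equation}\label{eq:outcome}
Y_A=\lfloor aq\rfloor+1,\qquad Y_B=\lfloor bq\rfloor .
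\end{equation}
By \eqref{eq:mode}, its $Q$-probability is at least $\gamma/(ab)$. It satisfies
$0<\hat p_A-q\le1/a$ and $0\le q-\hat p_B<1/b$, whence $-1<hD<0$. Since $D<0$, the
one-sided test accepts it. Since $hD>-1$, \eqref{eq:LR} shows that its $P$-probability
is at least $e^{ng(\nu)-\theta}\gamma/(ab)$.

\medskip
\noindent{\bf Proof of part III.}
As $\beta^{(2)}_n\le\beta^{(1)}_n$, we need only check that the two-sided test also
accepts \eqref{eq:outcome}. Let $m=\min(a,b)\ge m_0$. Both sample proportions are
within $1/m$ of $q$, and $x(1-x)$ is 1-Lipschitz on $[0,1]$, so
$hV\ge\gamma-1/m\ge2/(K^2m)$. Therefore
\[
K^2V\ge\frac{2}{mh}\ge\frac1{h^2}>D^2 .
\]
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
In the two-sided case we may assume $p_A<p_B$, since exchanging the treatments
preserves $\beta^{(2)}_n$, $m_0$ and $g(\nu_n)$. Taking logarithms in
\eqref{eq:bounds} gives
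\begin{equation}\label{eq:unif}
\Big|\frac1n\log\beta_n^{(i)}-g(\nu_n)\Big|\le\frac{C}{\sqrt n},
\end{equation}
with $C$ depending only on $p_A$, $p_B$ and $K$. This holds for all allocations if
$i=1$, and for those with $\min(a,b)\ge m_0$ if $i=2$. The latter condition is
automatic for large $n$ when $0<\nu<1$. By \eqref{eq:g}, $g$ is continuous on
$[0,1]$, so $g(\nu_n)\to g(\nu)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:opt}.}
For large $n$ the allocation $\nu_n'=\lfloor n\nu^*\rfloor/n$ is among the
competitors. Applying \eqref{eq:unif} to $\nu_n^*$ and to $\nu_n'$ gives
$g(\nu_n^*)\le g(\nu_n')+2C/\sqrt n\to g(\nu^*)$. Every limit point of $\nu_n^*$
therefore minimizes $g$, and so equals $\nu^*$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:small}.}
First fix $a$ and let $b\to\infty$. Suppose that \eqref{eq:C} holds for some $x$,
necessarily with $0<x<1$. The interval $\{y:(x-y)^2\le K^2x(1-x)/a\}$ has positive
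length and contains $p_B$. For large $b$ it therefore contains a point $y$ equal to
$\lfloor bp_B\rfloor/b$ or to $(\lfloor bp_B\rfloor+1)/b$. The test accepts the outcome
$(\hat p_A,\hat p_B)=(x,y)$, so \eqref{eq:mode}, with $p_B$ in place of $q$, gives
\[
\beta^{(2)}_n\ge P(\hat p_A=x)\,p_B(1-p_B)/b .
\]
Hence $n^{-1}\log\beta^{(2)}_n\to0$.

Suppose next that \eqref{eq:C} fails. There are finitely many $x$, so there is a
$\delta>0$ such that $(x-y)^2>K^2x(1-x)/a+\delta$ for all of them whenever
$|y-p_B|\le\delta$. Once $K^2/(4b)\le\delta$, the test can accept only if
$|\hat p_B-p_B|>\delta$. By the inequality of \citet{Hoeffding}, this event has
probability at most $2e^{-2b\delta^2}$. Hence
$\limsup n^{-1}\log\beta^{(2)}_n\le-2\delta^2<0$, which proves necessity.

For sufficiency, split the indices $n$ into those with $a(n)\ge m_0$ and finitely many
classes on which $a(n)$ is a constant less than $m_0$. Apply \eqref{eq:unif} to the
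former, and the first paragraph to each infinite class of the latter kind. \qed

\end{document}
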